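\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The arithmetic-geometric spectrum by renewal]{An elementary approach to the arithmetic-geometric scaling spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Jaerisch and Kesseb\"ohmer determined the multifractal spectrum that compares the product of the continued fraction digits with the denominators of the convergents. We give a short proof of their theorem, including the analyticity of the spectrum and its behaviour at both boundary points. The proof uses no spectral theory, equilibrium states or entropy. A renewal identity reduces the analyticity of the free energy to the implicit function theorem in two complex variables, and the same identity shows that its second derivative is positive. As a by-product we obtain the exact constant in the asymptotic of the spectrum at its right boundary point.
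\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $a_1(x),a_2(x),\ldots$ be the continued fraction digits of $x\in\I:=(0,1)\setminus\Q$. The denominators of the convergents $p_n/q_n$ satisfy
\begin{equation}\label{eq:rec}
q_n=a_nq_{n-1}+q_{n-2},\qquad q_{-1}=0,\quad q_0=1.
\end{equation}
They depend only on the word $\omega=(a_1,\ldots,a_n)$, so we also write $q_n(\omega)$. To compare $q_n$ with $a_1\cdots a_n$, Jaerisch and Kesseb\"ohmer \cite{JK10} studied the \emph{arithmetic-geometric scaling}, which is the limit of
\[
\rho_n(x):=\frac{\log\left(a_1(x)\cdots a_n(x)\right)}{\log q_n(x)},\qquad n\ge2.
\]
Its level sets and its \emph{spectrum} are
\[
\F_\alpha:=\Big\{x\in\I:\lim_{n\to\infty}\rho_n(x)=\alpha\Big\},\qquad f(\alpha):=\dim_H(\F_\alpha),\qquad\alpha\in\R,
\]
where $\dim_H(\emptyset)=0$. The typical value of the scaling is classical.

\begin{fact}[Khinchin, L\'evy; see {\cite[Section 4]{Bil}}]\label{fact:KL}
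Lebesgue almost everywhere, $(a_1\cdots a_n)^{1/n}$ tends to Khinchin's constant $K_0$ and $n^{-1}\log q_n$ tends to $\pi^2/(12\log2)$. Hence $\F_{\alpha_0}$ has full measure for $\alpha_0:=12\pi^{-2}\log(2)\log(K_0)$.
\end{fact}

One-sided deviations from this value are recorded by the larger sets
\[
\F_\alpha^*:=\begin{cases}
\{x\in\I:\limsup_n\rho_n(x)\ge\alpha\},&\alpha\ge\alpha_0,\\
\{x\in\I:\liminf_n\rho_n(x)\le\alpha\},&\alpha<\alpha_0.
\end{cases}
\]
The dimensions of all these sets are governed by the \emph{pressure}
\[
P(s,\beta):=\lim_{n\to\infty}\frac1n\log\sum_{\omega\in\N^n}q_n(\omega)^{-2s}(\omega_1\cdots\omega_n)^{-2\beta},\qquad s,\beta\in\R.
\]
Lemma \ref{lem:pressure} shows that $P(\cdot,\beta)$ has exactly one zero $t(\beta)$. The function $t$ is called the \emph{free energy}, and $\widehat t(p):=\sup_{\beta\in\R}\{\beta p-t(\beta)\}$ is its Legendre transform. Our purpose is to give a simple proof of the main theorem of \cite{JK10}.

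\begin{thm}[Jaerisch and Kesseb\"ohmer]\label{thm:main}
For every $\alpha\in\R$,
\[
f(\alpha)=\max\{-\widehat t(-\alpha),0\}=\dim_H(\F_\alpha^*).
\]
The function $f$ is continuous and strictly concave on $[0,1]$ and real-analytic on $(0,1)$. Its maximum is $f(\alpha_0)=1$, and
\[
f(0)=0,\quad f(1)=\tfrac12,\quad\lim_{\alpha\searrow0}f'(\alpha)=+\infty,\quad\lim_{\alpha\nearrow1}f'(\alpha)=-\infty.
\]
\end{thm}

(The statement in the arXiv version of \cite{JK10} reads ``convex''. This is a misprint, and concavity is what is proved there.)

The original proof rests on the thermodynamic formalism for infinite alphabets of Mauldin and Urba\'nski \cite{MU}. From this theory it takes the existence of ergodic equilibrium states, the analyticity of the pressure, the formulae for its first two derivatives, the cohomological criterion for positive variance, and the Volume Lemma. At $\alpha=1$ it also needs a theorem of Good \cite{Good} and a lengthy explicit estimate of the pressure. Later work covers more general systems: the Legendre formula in the interior of the spectrum is obtained in \cite{JK11} by exhaustion with finite subsystems, and a variational principle for quotients of Birkhoff sums is proved in \cite{IJ}. Both papers again build on the thermodynamic formalism.

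We use none of these results. Apart from textbook analysis and measure theory, we need only the basic identities for convergents, the mass distribution principle, and Fact \ref{fact:KL}, which serves to locate the maximum. The proof has three steps.
\begin{enumerate}
\item The Dirichlet series $D(s,\beta)$ with abscissa of convergence $t(\beta)$ satisfies a renewal identity $(1-R)(1+cD)=1$, where $c>0$ and the series $R$ converges beyond that abscissa. So $t$ solves the scalar analytic equation $R=1$.
\item The same identity gives $\Re t(\beta)\le t(\Re\beta)$ for complex $\beta$, and this inequality forces $t''>0$.
\item The convergence of $D(s,\beta)$ for $s>t(\beta)$ gives both dimension bounds, the upper one by covering and the lower one by the Borel--Cantelli lemma.
\end{enumerate}
The upper bound at $\alpha=1$ reduces to dominated convergence in a sum over words of length two.

Several of these ideas come from elsewhere. Repeatedly splitting off a fixed function from a regular density goes back to Kuzmin; see \cite{Zw,KKM} for modern forms of this device. Lalley \cite{Lal} represented Gibbs states by independent words. Ney and Nummelin \cite{NN} used regeneration and an implicit equation to prove the analyticity of eigenvalues for Markov additive processes. The inequality in step (2) is the ridge property, and our use of it is a local form of the argument for Marcinkiewicz's theorem \cite[Chapter 7]{Luk}. Step (3) follows the large deviation method of Brown, Michon and Peyri\`ere \cite{BMP}, and the measure used at $\alpha=1$ is of a standard kind (cf. \cite{Good,FLWW}). What we add is an explicit renewal identity for continuants with complex exponents, and the observation that it yields all the regularity in Theorem \ref{thm:main}.

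It is also shown in \cite{JK10} that the ratio of the two sides in the next formula has all its limit points in $[1,2]$. A short supplement, which is not needed for Theorem \ref{thm:main}, determines the limit.

\begin{thm}\label{thm:asymp}
As $\delta\searrow0$,
\[
f(1-\delta)-\frac12\sim\frac{\log\log(1/\delta)}{\log(1/\delta)}.
\]
\end{thm}

\section{Renewal for the Gauss system}

\subsection{Continuants and cylinders}

All words are finite, non-empty and over the alphabet $\N$. For $\omega\in\N^n$ put $|\omega|:=n$, $q(\omega):=q_n(\omega)$ and $A(\omega):=\omega_1\cdots\omega_n$. The recursion \eqref{eq:rec} gives
\begin{equation}\label{eq:qA}
A(\omega)\le q(\omega)\le2^nA(\omega),\qquad q(\omega)^2\ge2^{n-1}.
\end{equation}
For $u\in\N^n$ and $v\in\N^m$ we have $q(uv)=q_n(u)q_m(v)+q_{n-1}(u)p_m(v)$, and therefore
\begin{equation}\label{eq:mult}
q(u)q(v)\le q(uv)\le2q(u)q(v).
\end{equation}
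Write $x|_n:=(a_1(x),\ldots,a_n(x))$. The cylinder $I(\omega):=\{x\in\I:x|_n=\omega\}$ is the image of $\I$ under $\Phi_\omega(y):=(p_n+yp_{n-1})/(q_n+yq_{n-1})$, and
\begin{equation}\label{eq:der}
\tfrac14q(\omega)^{-2}\le|\Phi_\omega'(y)|=(q_n+yq_{n-1})^{-2}\le q(\omega)^{-2},\qquad y\in[0,1].
\end{equation}

\subsection{The pressure}

For complex $s$ and $\beta$ we consider
\[
w_{s,\beta}(\omega):=q(\omega)^{-2s}A(\omega)^{-2\beta},\quad Z_n(s,\beta):=\sum_{\omega\in\N^n}w_{s,\beta}(\omega),\quad D(s,\beta):=\sum_{\omega}w_{s,\beta}(\omega),
\]
where the last sum runs over all words. In this subsection the parameters are real.

\begin{lem}\label{lem:pressure}
The limit $P(s,\beta)$ exists. It is $+\infty$ for $s+\beta\le1/2$, and it is finite and continuous for $s+\beta>1/2$. For each $\beta$ the function $P(\cdot,\beta)$ has a unique zero $t(\beta)$, and the following hold.
\begin{itemize}
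\item[(a)] $t(\beta)>0$ and $t(\beta)+\beta>1/2$.
\item[(b)] $1\le Z_n(t(\beta),\beta)\le4^{t(\beta)}$ for all $n$, and $D(s,\beta)<\infty$ if and only if $s>t(\beta)$.
\item[(c)] $t(\beta)-h\le t(\beta+h)\le t(\beta)$ for $h\ge0$.
\item[(d)] $\lim_{\beta\to\infty}t(\beta)=0$ and $\lim_{\beta\to-\infty}(t(\beta)+\beta)=1/2$.
\end{itemize}
\end{lem}

\begin{proof}
We have $Z_1=\sum_kk^{-2(s+\beta)}$, and by \eqref{eq:mult} the sum $Z_{n+m}$ lies between $Z_nZ_m$ and $4^{-s}Z_nZ_m$. If $s+\beta\le1/2$, then all $Z_n$ are infinite. Otherwise they are finite, and Fekete's lemma for sub- and superadditive sequences shows that $P$ exists, with
\begin{equation}\label{eq:fekete}
|\log Z_n-nP|\le|s|\log4,\qquad\text{and}\qquad nP\le\log Z_n\ \text{ if }s\ge0.
\end{equation}
Thus $P$ is continuous on $\{s+\beta>1/2\}$ as a locally uniform limit, and the case $n=1$ shows that $P\to\infty$ as $s\searrow1/2-\beta$. By \eqref{eq:qA},
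\[
P(s+h,\beta)\le P(s,\beta)-h\log2,\qquad h\ge0.
\]
So there is a unique zero $t(\beta)$, and it exceeds $1/2-\beta$. Since $P(0,\beta)=\log\sum_kk^{-2\beta}$ lies in $(0,\infty]$, we also get $0<t(\beta)\le P(0,\beta)/\log2$. This proves (a) and the first limit in (d), and (b) follows from \eqref{eq:fekete}.

From $1\le A\le q$ we get $P(s+h,\beta)\le P(s,\beta+h)\le P(s,\beta)$. Taking $s=t(\beta+h)$ gives (c). In particular, $t(\beta)+\beta$ decreases to some $\sigma\ge1/2$ as $\beta\to-\infty$, and $t(\beta)\to\infty$. As $q(k,l)=kl+1$, part (b) gives
\[
1\le Z_2(t(\beta),\beta)\le\sum_{k,l\in\N}(kl)^{-2\sigma}\Big(1+\frac1{kl}\Big)^{-2t(\beta)}.
\]
If $\sigma>1/2$, the right-hand side would tend to $0$ by dominated convergence. Hence $\sigma=1/2$.
\end{proof}

\subsection{The renewal identity}

By Lemma \ref{lem:pressure}(b), the series $D(s,\beta)$ converges absolutely when $\Re s>t(\Re\beta)$.

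\begin{prop}\label{prop:renewal}
Let $\beta_0\in\R$ and $s_0:=t(\beta_0)$. There are $c>0$, a neighbourhood $U\subset\C^2$ of $(s_0,\beta_0)$ and a holomorphic function $R$ on $U$ such that $\partial_\beta R(s_0,\beta_0)\ne0$ and
\begin{equation}\label{eq:renewal}
(1-R(s,\beta))(1+cD(s,\beta))=1\quad\text{for }(s,\beta)\in U\text{ with }\Re s>t(\Re\beta).
\end{equation}
\end{prop}

\begin{proof}
Put $K:=8(s_0+1)$ and $c:=2^{-K}/3$. Let $|s-s_0|<1$, so that $|2s|\le K/4$. For $a\in\N$ and a function $G$ on $[0,1]$ write
\[
L_aG(x):=(a+x)^{-2s}\,G\Big(\frac1{a+x}\Big).
\]
We attach two functions on $[0,1]$ to each word by the rules
\[
W_a=G_a:=L_a1,\qquad W_{\omega a}:=L_aW_\omega,\qquad G_{\omega a}:=L_a\big(G_\omega-cG_\omega(0)\big).
\]
Their values are holomorphic in $s$. By \eqref{eq:rec}, $W_\omega(x)=(q_n+xq_{n-1})^{-2s}$ for $\omega\in\N^n$. Since $L_aG_\omega=G_{\omega a}+cG_\omega(0)W_a$, induction on $|\omega|$ gives
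\begin{equation}\label{eq:split}
W_\omega=G_\omega+c\sum_{uv=\omega}G_u(0)W_v,
\end{equation}
where the sum runs over all splittings of $\omega$ into two words. We show in two steps that $G_\omega$ is exponentially smaller than $W_\omega$.

\smallskip
(A) \emph{The function $G_\omega$ has no zeros, and $|G_\omega'(x)/G_\omega(x)|\le K/(1+x)$ on $[0,1]$.}

This is clear for $|\omega|=1$. Suppose it holds for $\omega$. Integration gives $2^{-K}\le|G_\omega(0)/G_\omega(y)|\le2^K$ for $y\in[0,1]$, so that
\begin{equation}\label{eq:eta}
\eta:=cG_\omega(0)/G_\omega(y)\quad\text{satisfies}\quad3c^2\le|\eta|\le1/3.
\end{equation}
With $y=1/(a+x)$ we therefore have
\begin{equation}\label{eq:step}
G_{\omega a}(x)=(1-\eta)(a+x)^{-2s}G_\omega(y)\ne0.
\end{equation}
Differentiating the definition of $G_{\omega a}$ and using $(a+x)^2(1+y)=(a+x)(a+x+1)\ge2(1+x)$, we obtain
\[
\left|\frac{G_{\omega a}'(x)}{G_{\omega a}(x)}\right|
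=\left|\frac{2s}{a+x}+\frac{G_\omega'(y)}{(1-\eta)(a+x)^2G_\omega(y)}\right|
\le\frac{K}{4(1+x)}+\frac32\cdot\frac{K}{2(1+x)}=\frac K{1+x}.
\]

\smallskip
(B) \emph{If $|s-s_0|\le3c^2$, then $|G_\omega|\le(1-c^2)^{|\omega|-1}|W_\omega|$. If $s=s_0$, then $G_\omega>0$.}

Fix $\omega$ and $y$, and regard $\eta$ as a holomorphic function of $s$ on the disc $|s-s_0|<1$. For $s=s_0$ the function $G_\omega$ is real and has no zeros, so $\eta(s_0)\in[3c^2,1/3]$ by \eqref{eq:eta}. The Schwarz lemma gives $|\eta(s)-\eta(s_0)|\le\frac23|s-s_0|$. Hence for $|s-s_0|\le3c^2$,
\[
|1-\eta(s)|\le1-3c^2+2c^2=1-c^2.
\]
Both claims now follow from \eqref{eq:step} by induction.

\smallskip
As $P$ is continuous at $(s_0,\beta_0)$ and vanishes there, we can choose $0<\delta\le3c^2$ with $(1-c^2)\exp P(s_0-\delta,\beta_0-\delta)<1$. On $U:=\{|s-s_0|<\delta,\ |\beta-\beta_0|<\delta\}$ define
\[
R(s,\beta):=c\sum_\omega G_\omega(0)A(\omega)^{-2\beta}.
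\]
By (B), this series is dominated on $U$ by $\sum_n(1-c^2)^{n-1}Z_n(s_0-\delta,\beta_0-\delta)<\infty$. So $R$ is holomorphic, and the positivity in (B) gives $\partial_\beta R(s_0,\beta_0)<0$. Finally let $(s,\beta)\in U$ with $\Re s>t(\Re\beta)$. Evaluate \eqref{eq:split} at $0$, multiply by $cA(\omega)^{-2\beta}$ and sum over $\omega$. Since $A(uv)=A(u)A(v)$, the result is $cD=R+R\cdot cD$, which is \eqref{eq:renewal}.
\end{proof}

\subsection{The free energy and its Legendre transform}

\begin{prop}\label{prop:t}
The function $t$ is real-analytic, and $t''>0$ on $\R$.
\end{prop}

\begin{proof}
Fix $\beta_0$, and let $s_0$ and $R$ be as in Proposition \ref{prop:renewal}. By Lemma \ref{lem:pressure}(c) the function $t$ is Lipschitz, so $(t(\beta),\beta)\in U$ for real $\beta$ near $\beta_0$. As $s\searrow t(\beta)$ we have $D(s,\beta)\to\infty$, by Lemma \ref{lem:pressure}(b) and monotone convergence. Thus \eqref{eq:renewal} gives
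\begin{equation}\label{eq:implicit}
R(t(\beta),\beta)=1.
\end{equation}
If $\partial_sR(s_0,\beta_0)$ were zero, then \eqref{eq:implicit} at $\beta=\beta_0+h$ and the Lipschitz bound would give $h\,\partial_\beta R(s_0,\beta_0)=O(h^2)$, which is false. By the implicit function theorem, $t$ therefore extends holomorphically to a disc around $\beta_0$, and \eqref{eq:implicit} holds on this disc. This proves analyticity.

Equations \eqref{eq:renewal} and \eqref{eq:implicit} cannot hold at the same point. So on the disc we must have
\begin{equation}\label{eq:ridge}
\Re t(\beta)\le t(\Re\beta).
\end{equation}
By Lemma \ref{lem:pressure}(d) the analytic function $t$ is not affine. Hence there are $m\ge2$ and a real $b\neq0$ with
\[
t(\beta_0+z)=t(\beta_0)+t'(\beta_0)z+bz^m+O(|z|^{m+1}).
\]
Insert $\beta=\beta_0+re^{i\theta}$ into \eqref{eq:ridge}. The affine terms cancel, and dividing by $r^m$ and letting $r\to0$ leaves
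\[
b\cos(m\theta)\le b\cos^m\theta\qquad\text{for all }\theta.
\]
The choice $\theta=\pi/m$ shows that $b>0$. The choice $\theta=2\pi/m$ then gives $|\cos(2\pi/m)|=1$, so $m=2$. Thus $t''(\beta_0)=2b>0$.
\end{proof}

From now on we write
\[
g(\alpha):=-\widehat t(-\alpha)=\inf_{\beta\in\R}\{t(\beta)+\beta\alpha\}.
\]

\begin{cor}\label{cor:g}
The function $-t'$ maps $\R$ onto $(0,1)$. We have $g(0)=0$, $g(1)=1/2$, and $g=-\infty$ outside $[0,1]$. On $[0,1]$ the function $g$ is non-negative, continuous and strictly concave. On $(0,1)$ it is real-analytic, with $g'(0+)=+\infty$ and $g'(1-)=-\infty$.
\end{cor}

\begin{proof}
The values of $g$ outside $(0,1)$ are read off from Lemma \ref{lem:pressure}(a) and (d). By (d), the increasing function $t'$ tends to $0$ at $+\infty$ and to $-1$ at $-\infty$. Since $t''>0$, the function $-t'$ has a decreasing analytic inverse $\alpha\mapsto\beta_\alpha$ from $(0,1)$ onto $\R$. For $\alpha\in(0,1)$ we get
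\[
g(\alpha)=t(\beta_\alpha)+\alpha\beta_\alpha,\qquad g'(\alpha)=\beta_\alpha.
\]
It remains to check non-negativity and continuity at the boundary. As an infimum of affine functions, $g$ is upper semicontinuous and concave. Concavity gives $g(\alpha)\ge\alpha/2$ on $[0,1]$, so $g$ is also lower semicontinuous at both ends of this interval.
\end{proof}

\section{Multifractal analysis}

The weights $w_{s,\beta}$ are linked to the level sets by the identity
\begin{equation}\label{eq:link}
w_{s,\beta}(x|_n)=q_n(x)^{-2(s+\beta\rho_n(x))}.
\end{equation}
We use it for the upper bound and then for the lower bound. The last subsection deals with the boundary points and completes the proofs of both theorems.

\subsection{Upper bound}

\begin{prop}\label{prop:upper}
For all $\alpha\in\R$ we have $\dim_H(\F_\alpha^*)\le\max\{g(\alpha),0\}$.
\end{prop}

\begin{proof}
Fix $\beta\in\R$ and put $E_\alpha:=\{x\in\I:\liminf_n\beta\rho_n(x)\le\beta\alpha\}$. Given $d>\max\{t(\beta)+\beta\alpha,0\}$, choose $s>t(\beta)$ with $s+\beta\alpha<d$. By \eqref{eq:link}, for every $N$ the set $E_\alpha$ is covered by the cylinders $I(\omega)$ with $|\omega|\ge N$ and $q(\omega)^{-2d}\le w_{s,\beta}(\omega)$. By \eqref{eq:der}, the $d$-th powers of their diameters add up to at most $\sum_{n\ge N}Z_n(s,\beta)$, which tends to $0$ as $N\to\infty$. Hence
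\begin{equation}\label{eq:E}
\dim_H(E_\alpha)\le\max\{t(\beta)+\beta\alpha,0\}.
\end{equation}
In particular $t(\beta)+\beta\alpha_0\ge1$, because $E_{\alpha_0}\supset\F_{\alpha_0}$ has full Lebesgue measure.

If $\beta(\alpha-\alpha_0)<0$, then $\F_\alpha^*\subset E_\alpha$. Otherwise $t(\beta)+\beta\alpha\ge t(\beta)+\beta\alpha_0\ge1$. In both cases the bound \eqref{eq:E} holds for $\F_\alpha^*$, and we take the infimum over $\beta$.
\end{proof}

\subsection{Lower bound}

We use the mass distribution principle in the following form \cite[Proposition 2.3]{Fal}. If $\mu$ is a Borel probability measure on $\R$ with $\liminf_{r\to0}\log\mu(B(x,r))/\log r\ge d$ almost everywhere, then every Borel set of positive measure has Hausdorff dimension at least $d$. The next lemma replaces balls by cylinders.

\begin{lem}\label{lem:mass}
Let $\mu$ be a Borel probability measure on $\I$ such that for $\mu$-almost every $x$,
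\[
\rho_n(x)\to\alpha,\qquad\log a_n(x)=o(n),\qquad\liminf_{n\to\infty}\frac{\log\mu(I(x|_n))}{-2\log q_n(x)}\ge d.
\]
Then $\dim_H(\F_\alpha)\ge d$.
\end{lem}

\begin{proof}
Take such an $x$ and write $x=\Phi_{x|_n}(y)$. Then $y>1/(a_{n+1}+1)$ and $1-y>1/(a_{n+2}+2)$. By \eqref{eq:der}, the distance from $x$ to either end of $I(x|_n)$ is at least
\[
(12a_{n+1}a_{n+2}q_n^2)^{-1}\ge(12q_{n+2}^2)^{-1}=:r_n.
\]
For $r_{n+1}\le r<r_n$ it follows that
\[
\frac{\log\mu(B(x,r))}{\log r}\ge\frac{\log\mu(I(x|_n))}{\log r_{n+1}}.
\]
Since $\log(q_{n+3}/q_n)=o(n)$ and $q_n^2\ge2^{n-1}$, we have $\log r_{n+1}\sim-2\log q_n$. As $\mu(\F_\alpha)=1$, the mass distribution principle gives the claim.
\end{proof}

\begin{prop}\label{prop:lower}
For $\alpha\in(0,1)$ we have $\dim_H(\F_\alpha)\ge g(\alpha)$.
\end{prop}

\begin{proof}
Choose $\beta$ with $t'(\beta)=-\alpha$. Write $w$ and $Z_n$ for the weights and sums at $(t(\beta),\beta)$, and put $C:=4^{t(\beta)}$. Then $w(uv)\le w(u)w(v)$ by \eqref{eq:mult}, and $1\le Z_n\le C$. So for $N>|\omega|$,
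\[
m_N(\omega):=\frac1{Z_N}\sum_{v\in\N^{N-|\omega|}}w(\omega v)\le Cw(\omega).
\]
Pass to a subsequence along which $m_N(\omega)$ converges for every word $\omega$. The identities $\sum_am_N(a)=1$ and $\sum_am_N(\omega a)=m_N(\omega)$ persist in the limit by dominated convergence. By Kolmogorov's extension theorem, the limits are the cylinder masses of a probability measure $\mu$ on $\I$, and
\begin{equation}\label{eq:mu}
\mu(I(\omega))\le Cw(\omega).
\end{equation}
We check the three conditions of Lemma \ref{lem:mass}.

For $h\ne0$ the weights $\widetilde w:=w_{t(\beta+h)+h^2,\,\beta+h}$ are summable over all words, by Lemma \ref{lem:pressure}(b). By \eqref{eq:mu}, the masses of the cylinders with $w(\omega)\le\widetilde w(\omega)$ are then summable too. By the Borel--Cantelli lemma, almost every $x$ lies in only finitely many of these cylinders. In view of \eqref{eq:link}, this says that
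\[
h\rho_n(x)>t(\beta)-t(\beta+h)-h^2\qquad\text{for all large }n.
\]
Taking $h=\pm1/k$ and letting $k\to\infty$ gives $\rho_n\to-t'(\beta)=\alpha$ almost everywhere.

Next, \eqref{eq:mu} gives $\mu\{a_n=k\}\le C^2k^{-2(t(\beta)+\beta)}$, where $2(t(\beta)+\beta)>1$. So $\sum_n(n^{-1}\log a_n)^2$ is integrable, and $\log a_n=o(n)$ almost everywhere. Finally, by \eqref{eq:mu} and \eqref{eq:link}, the third condition holds with $d=t(\beta)+\beta\alpha=g(\alpha)$.
\end{proof}

\subsection{Boundary points}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\F_\alpha\subset\F_\alpha^*$, Proposition \ref{prop:upper} gives
\[
0\le f(\alpha)\le\dim_H(\F_\alpha^*)\le\max\{g(\alpha),0\}.
\]
For $\alpha\le0$ and for $\alpha>1$ the right-hand side is zero by Corollary \ref{cor:g}. For $0<\alpha<1$ it is at most $f(\alpha)$ by Proposition \ref{prop:lower}.

For $\alpha=1$, let $\mu$ be the measure under which the digits are independent and $a_n$ is uniformly distributed on $\{n,\ldots,2n-1\}$. Almost surely $\mu(I(x|_n))=1/n!$ and, by \eqref{eq:qA},
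\[
n!\le a_1\cdots a_n\le q_n\le4^nn!.
\]
So Lemma \ref{lem:mass} applies with $\alpha=1$ and $d=1/2=g(1)$.

This proves the dimension formula for all $\alpha$. In particular $f=g$ on $[0,1]$, and the remaining assertions follow from Corollary \ref{cor:g} and Fact \ref{fact:KL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
By Lemma \ref{lem:pressure}, the function $\kappa(b):=t(-b)-b-1/2$ is positive and decreases to $0$ as $b\to\infty$. Let $b$ be large, and put $s:=t(-b)$ and $\epsilon:=2\kappa(b)\le1$. Then $b<s\le b+1$ and
\[
w_{s,-b}=A^{-1-\epsilon}(q/A)^{-2s}.
\]
Fix $\theta\in(0,1)$. For $m\in\N$ we have $(1+1/m)^{2s}\ge1+b/m\ge(b/m)^{\theta\epsilon}$. Using this with $m=kl$ gives
\[
1\le Z_2(s,-b)\le b^{-\theta\epsilon}\Big(\sum_{k\in\N}k^{-1-(1-\theta)\epsilon}\Big)^2\le\frac{4b^{-\theta\epsilon}}{(1-\theta)^2\epsilon^2}.
\]
For the other direction, suppose that all letters of $\omega\in\N^n$ are at least $M:=\lceil\sqrt s\,\rceil$. Then $q(\omega)\le(1+M^{-2})^nA(\omega)$ by \eqref{eq:rec}, and so $(q/A)^{-2s}\ge e^{-2n}$. Keeping only these words in $Z_n$, we find
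\[
1=e^{P(s,-b)}\ge e^{-2}\sum_{k\ge M}k^{-1-\epsilon}\ge e^{-2}M^{-\epsilon}/\epsilon.
\]
Together the two estimates read
\[
\theta\epsilon\log b-O_\theta(1)\le2\log(1/\epsilon)\le\epsilon\log b+O(1).
\]
As $\epsilon\to0$ and $\theta$ is arbitrary, $\epsilon\log b\sim2\log(1/\epsilon)$. Taking logarithms gives $\log(1/\epsilon)\sim\log\log b$, and hence $\kappa(b)\sim\log\log b/\log b$.

For small $\delta$ the minimiser $\beta_{1-\delta}$ is negative, so
\[
f(1-\delta)-\tfrac12=\inf_{b>0}\{\kappa(b)+b\delta\}.
\]
The choice $b=1/(\delta\log(1/\delta))$ gives the required upper bound. Distinguishing $b\le1/\delta$ from $b>1/\delta$ shows that the infimum is at least $\min\{\kappa(1/\delta),1\}$, which gives the lower bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bil} P. Billingsley, \emph{Ergodic Theory and Information}, Wiley, New York, 1965.

\bibitem{BMP} G. Brown, G. Michon and J. Peyri\`ere, On the multifractal analysis of measures, \emph{J. Stat. Phys.} \textbf{66} (1992), 775--790.

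\bibitem{Fal} K. Falconer, \emph{Techniques in Fractal Geometry}, Wiley, Chichester, 1997.

\bibitem{FLWW} A.-H. Fan, L.-M. Liao, B.-W. Wang and J. Wu, On Khintchine exponents and Lyapunov exponents of continued fractions, \emph{Ergodic Theory Dynam. Systems} \textbf{29} (2009), 73--109.

\bibitem{Good} I. J. Good, The fractional dimensional theory of continued fractions, \emph{Proc. Cambridge Philos. Soc.} \textbf{37} (1941), 199--228.

\bibitem{IJ} G. Iommi and T. Jordan, Multifractal analysis for quotients of Birkhoff sums for countable Markov maps, \emph{Int. Math. Res. Not.} (2015), 460--498; arXiv:1303.2596.

\bibitem{JK10} J. Jaerisch and M. Kesseb\"ohmer, The arithmetic-geometric scaling spectrum for continued fractions, \emph{Ark. Mat.} \textbf{48} (2010), 335--360; arXiv:0808.2308.

\bibitem{JK11} J. Jaerisch and M. Kesseb\"ohmer, Regularity of multifractal spectra of conformal iterated function systems, \emph{Trans. Amer. Math. Soc.} \textbf{363} (2011), 313--330; arXiv:0902.2473.

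\bibitem{KKM} A. Korepanov, Z. Kosloff and I. Melbourne, Explicit coupling argument for non-uniformly hyperbolic transformations, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{149} (2019), 101--130.

\bibitem{Lal} S. P. Lalley, Regenerative representation for one-dimensional Gibbs states, \emph{Ann. Probab.} \textbf{14} (1986), 1262--1271.

\bibitem{Luk} E. Lukacs, \emph{Characteristic Functions}, 2nd ed., Griffin, London, 1970.

\bibitem{MU} R. D. Mauldin and M. Urba\'nski, \emph{Graph Directed Markov Systems}, Cambridge Tracts in Mathematics 148, Cambridge University Press, 2003.

\bibitem{NN} P. Ney and E. Nummelin, Markov additive processes I. Eigenvalue properties and limit theorems, \emph{Ann. Probab.} \textbf{15} (1987), 561--592.

\bibitem{Zw} R. Zweim\"uller, Kuzmin, coupling, cones, and exponential mixing, \emph{Forum Math.} \textbf{16} (2004), 447--457.

\end{thebibliography}

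\end{document}
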